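# Degenerate Kolmogorov equations in infinite dimensions under regularity of the covariance alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two classical theorems on degenerate diffusions are extended to Hilbert spaces and to path-dependent equations. The first gives strong existence and pathwise uniqueness when the covariance operator is of class $C^{1,1}$. The second, Oleinik's theorem, gives a solution of the Kolmogorov equation that is as regular as the data. Neither requires ellipticity or any regularity of a square root of the covariance. Trace class covariances are treated with an arbitrary semigroup, and bounded covariances with a Hilbert–Schmidt semigroup. The thresholds are sharp in the trace class case. In contrast with finite dimensions, a $C^2$ covariance may have no Lipschitz factor, and Oleinik's theorem, which holds at every order above two, is false at order two.

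## 1 Introduction

The law of a diffusion should be determined by its drift and its covariance. Consider in a Hilbert space $H$ the equation
$$dX(t)=\big(AX(t)+B(t,X(t))\big)dt+\Sigma(t,X(t))\,dW(t),\tag{1}$$
where $A$ generates a strongly continuous semigroup. Its Kolmogorov equation
$$\frac{\partial V}{\partial t}+\langle Ax+B(t,x),DV\rangle+\frac12\operatorname{Tr}\big(a(t,x)D^2V\big)=0,\qquad V(T,\cdot)=\Phi,\tag{2}$$
contains $\Sigma$ only through $a=\Sigma\Sigma^*$.

In $\mathbb R^d$ the degenerate theory can be built on $a$ alone. If $a\in C^2_b$, then $a^{1/2}$ is Lipschitz, by the theorem of Freidlin [12] and Phillips–Sarason [19], so (1) is well posed. By Oleinik's theorem [18], the derivatives of $V$ of any order $m\ge2$ are bounded in terms of the $C^m_b$ norms of $a$, $B$ and $\Phi$. See [22, Sections 3.2 and 5.2]. Both proofs sum estimates over matrix entries, and their constants grow with the dimension.

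In infinite dimensions, the general results known to us either assume that $a$ is nondegenerate, as in [14, 25], or place their hypotheses on $\Sigma$. In the latter case $\Sigma$ is taken Lipschitz to solve (1), and at least twice differentiable to solve (2); see [2, 6, 17], and [21] for path-dependent coefficients. This excludes even polynomial covariances. For instance, Choi [5] found a nonnegative quadratic matrix function that is not a sum of squares, and such a function has no factor differentiable at the origin. Moreover, limit theorems such as the averaging principle [4] produce $a$ rather than $\Sigma$.

Our starting point is the work of Flandoli, Russo and Zanco [10]. They prove uniqueness of classical solutions to (2) for group generators and for path-dependent equations, using a cancellation between $\partial_tV$ and $\langle Ax,DV\rangle$. Existence in their class $C_b^{2,\alpha}$ had been obtained in [11] for path-dependent equations with constant diffusion coefficient.

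Here we prove existence and uniqueness for both equations from the regularity of $a$ and $B$.

- If the coefficients are of class $C^{1,1}_b$, equation (1) with $\Sigma=a^{1/2}$ is strongly well posed.
- If the data are of class $C_b^{k,\alpha}$ with $k\ge2$, so is $V$, and it is the unique classical solution to (2).
- Regularity fails at order two. There are $C^2_b$ data for which $a$ has no Lipschitz factor and $V$ is neither twice differentiable nor of class $C^{1,1}$.

When $a$ is measured in trace norm, the semigroup is arbitrary, and well-posedness and regularity hold for path-dependent coefficients. When $a$ is measured in operator norm, we make the usual Hilbert–Schmidt assumption on the semigroup, and regularity is proved for Markovian data with $\alpha=1$.

Two observations replace the finite-dimensional arguments. The first is that two Gaussian vectors can be coupled with a prescribed bound on the covariance of their difference as soon as this is possible in each single direction. This reduces the study of $a$ to scalar inequalities. It is a statement of Fejér–Riesz type (compare [7]), and we prove it directly.

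The second is that finite differences of $V$ of every order can be estimated from couplings of pairs of solutions. From $m+1$ solutions we build the parallelepiped they span. Its other vertices do not solve the equation, but the error they produce cancels to the required order. No square root is differentiated in this estimate.

Section 2 deals with square roots, section 3 with the stochastic equation and section 4 with regularity. In section 5 we solve the Kolmogorov equations, in Hilbert spaces and on path space. Section 6 contains the counterexamples.

## 2 Square roots of covariance operators

Let $H$ be a real separable Hilbert space with norm $|\cdot|$. We write $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the trace, Hilbert–Schmidt and operator norms. The spaces of self-adjoint trace class operators and of self-adjoint bounded operators are $\mathcal S_1$ and $\mathcal S_\infty$.

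For an integer $k\geq 0$ and $\alpha\in(0,1]$, a map between Banach spaces belongs to $C_b^{k,\alpha}$ if its Fréchet derivatives of orders $0,\dots,k$ are bounded and the last one is $\alpha$-Hölder. The norm $\|\cdot\|_{k,\alpha}$ is the sum of these bounds and of the Hölder constant.

**Theorem 1.** *Let $a$ map a Banach space $E$ into the nonnegative operators on $H$. Let $x,y\in E$, with $h=\|x-y\|\in(0,1]$.*

*(i) If $a$ has norm at most $K$ in $C_b^{1,1}(E;\mathcal S_1)$, then*
$$\|a(x)^{1/2}-a(y)^{1/2}\|_2\le C\sqrt K\,h\sqrt{1+\log(1/h)}.$$

*(ii) If $a$ has norm at most $K$ in $C_b^{2,\alpha}(E;\mathcal S_1)$, then*
$$\|a(x)^{1/2}-a(y)^{1/2}\|_2\le C_\alpha\sqrt K\,h.$$

*(iii) If $a$ has norm at most $K$ in $C_b^{1,1}(E;\mathcal S_\infty)$, then*
$$\|a(x)^{1/2}-a(y)^{1/2}\|_\infty\le C\sqrt K\,h\log\big(2+\log(1/h)\big).$$

*The constants do not depend on $E$ or $H$.*

The proof uses two lemmas. Given bounded operators $Q_0,Q_1\ge0$ and a contraction $\Gamma$, define operators from $H\oplus H$ to $H$ by
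$$\Sigma_0=\big(Q_0^{1/2},\,0\big),\qquad \Sigma_1=Q_1^{1/2}\big(\Gamma,\,(I-\Gamma\Gamma^*)^{1/2}\big).\tag{3}$$
Then $\Sigma_i\Sigma_i^*=Q_i$.

**Lemma 1.** *Suppose that a bounded operator $R\ge0$ satisfies*
$$\big(|Q_1^{1/2}e|-|Q_0^{1/2}e|\big)^2\le\langle Re,e\rangle\qquad\text{for all }e\in H.$$
*Then $\Gamma$ can be chosen so that $(\Sigma_1-\Sigma_0)(\Sigma_1-\Sigma_0)^*\le R$.*

*Proof.* Set $S=Q_0+Q_1-R$. The hypothesis reads
$$\langle Se,e\rangle\le2|Q_0^{1/2}e|\,|Q_1^{1/2}e|,\tag{4}$$
and we need
$$N_\Gamma:=Q_1^{1/2}\Gamma Q_0^{1/2}+Q_0^{1/2}\Gamma^*Q_1^{1/2}-S\ge0.$$

Let $\rho$ range over the convex set of nonnegative finite rank operators of trace one. The contractions form a convex set, compact in the weak operator topology. The function $\operatorname{Tr}(\rho N_\Gamma)$ is affine in each variable and continuous in $\Gamma$. By the minimax theorem [9],
$$\max_\Gamma\inf_\rho\operatorname{Tr}(\rho N_\Gamma)=\inf_\rho\Big(2\|Q_0^{1/2}\rho\, Q_1^{1/2}\|_1-\operatorname{Tr}(\rho S)\Big).$$
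It is enough to show that the expression in parentheses is nonnegative.

Fix $\rho$. By polar decomposition, this expression depends only on the compressions of $Q_0,Q_1,S$ to the range of $\rho$. We may thus assume that $H=\mathbb R^d$ and that $\rho$ is invertible. Adding a small multiple of the identity to $Q_0$ and $Q_1$, with $S$ fixed, preserves (4), so we may assume that they are invertible too.

Take a singular value decomposition $Q_0^{1/2}\rho Q_1^{1/2}=O_0\Lambda O_1^*$ and put $F_i=Q_i^{-1/2}O_i\Lambda^{1/2}$. Then
$$\rho=F_0F_1^*=F_1F_0^*,\qquad \|Q_0^{1/2}F_0\|_2^2=\|Q_1^{1/2}F_1\|_2^2=\operatorname{Tr}\Lambda .$$
These identities are unchanged if $F_0$ and $F_1$ are multiplied on the right by the same orthogonal matrix. Since $F_0^{-1}F_1=F_0^{-1}\rho(F_0^{-1})^*$ is symmetric and positive definite, we may assume that it is diagonal, with entries $s_j^2$, where $s_j>0$.

The columns of $F_0$ and $F_1$ then have the form $s_j^{-1}e_j$ and $s_je_j$, for some vectors $e_j$, and $\rho=\sum_je_j\otimes e_j$. By (4),
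$$2\operatorname{Tr}\Lambda=\sum_j\big(s_j^{-2}|Q_0^{1/2}e_j|^2+s_j^2|Q_1^{1/2}e_j|^2\big)\ge\sum_j\langle Se_j,e_j\rangle=\operatorname{Tr}(\rho S).\qquad\square$$

The second lemma is a dyadic form of Glaeser's classical inequality $(f')^2\le2f\sup|f''|$. Write
$$f[0,1,s]=\frac{f(s)-(1-s)f(0)-sf(1)}{s(s-1)},\qquad \mathcal N_n=\{-2^j,\ 1+2^j:\ 0\le j\le n\}.$$

**Lemma 2.** *For every $f:\mathbb R\to[0,\infty)$ and every integer $n\ge0$,*
$$\big(\sqrt{f(1)}-\sqrt{f(0)}\big)^2\le4\max_{s\in\mathcal N_n}\big|f[0,1,s]\big|+4^{-n}\big(f(0)+f(1)\big).$$

*Proof.* By the symmetry $s\mapsto1-s$, we may assume $d=f(1)-f(0)>0$. Let $j\ge0$ be the least integer with $2^jd\ge2f(0)$. The left side is at most $2^{-j}d$. This is clear for $j=0$. For $j\ge1$, the left side is at most $d^2/(4f(0))$, and $4f(0)>2^jd$.

If $j>n$, then $2^{-j}d\le4^{1-j}f(0)\le4^{-n}f(0)$. If $j\le n$, then $f(-2^j)\ge0$ gives
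$$f[0,1,-2^j]\ge\frac{2^jd-f(0)}{2\cdot4^j}\ge\frac{2^{-j}d}{4}.\qquad\square$$

*Proof of Theorem 1.* For bounded operators $S,S'$ on a Hilbert space, with $|S|=(S^*S)^{1/2}$, we use the inequality of Araki and Yamagami [3],
$$\big\||S|-|S'|\big\|_2\le\sqrt2\,\|S-S'\|_2,$$
and that of Aleksandrov and Peller [1],
$$\big\||S|-|S'|\big\|_\infty\le C\|S-S'\|_\infty\log\Big(2+\log\frac{\|S\|_\infty+\|S'\|_\infty}{\|S-S'\|_\infty}\Big).$$
We apply them to the adjoints of the operators (3), with $Q_0=a(x)$ and $Q_1=a(y)$. Notice that $|\Sigma_i^*|=Q_i^{1/2}$.

Let $v=y-x$, and let $D_s$ be the divided difference of $\lambda\mapsto a(x+\lambda v)$ at $0,1,s$. In the relevant norm, $\|D_s\|\le Kh^2/2$. Let $n\ge0$ be the least integer with $2^{-n}\le h$. Lemma 2, applied to $f(\lambda)=\langle a(x+\lambda v)e,e\rangle$, shows that each operator $R$ below satisfies the hypothesis of Lemma 1.

(i) Take
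$$R=4\sum_{s\in\mathcal N_n}|D_s|+4^{-n}(Q_0+Q_1).$$
Then $\|\Sigma_1-\Sigma_0\|_2^2\le\operatorname{Tr}R\le(4n+6)Kh^2$.

(ii) Put $D_*=\frac12D^2a(x)[v,v]$. Since $D_s$ is an average of $\frac12D^2a(x+\lambda v)[v,v]$ over $|\lambda|\le|s|$, we have $\|D_s-D_*\|_1\le Kh^2(|s|h)^\alpha$. Take
$$R=4|D_*|+4\sum_{s\in\mathcal N_n}|D_s-D_*|+4^{-n}(Q_0+Q_1).$$
As $2^nh\le2$, summing the geometric series gives $\operatorname{Tr}R\le C_\alpha Kh^2$.

(iii) Let $n\to\infty$ in Lemma 2 and take $R=2Kh^2I$. We obtain a contraction $\Gamma$ for which
$$\|\Sigma_1-\Sigma_0\|_\infty\le\sqrt{2K}\,\|x-y\|,\tag{5}$$
and this holds without the restriction $h\le1$. It remains to note that $\|\Sigma_i\|_\infty\le\sqrt K$, and that the Aleksandrov–Peller bound is increasing both in $\|S\|_\infty+\|S'\|_\infty$ and in $\|S-S'\|_\infty$. $\square$

## 3 Well-posedness of the stochastic equation

Let $e^{tA}$ be a strongly continuous semigroup on $H$ and set $M=\sup_{t\le T}\|e^{tA}\|_\infty$. Let $\mathbb D$ be the Banach space of càdlàg paths $[0,T]\to H$ with the supremum norm $\|\cdot\|$. We consider two cases.

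- **(Tr)** The semigroup is arbitrary. We set $\mathcal S=\mathcal S_1$, $\theta=\frac12$ and $\|G\|_*=\|G\|_2$.
- **(Cyl)** For some $\theta\in(0,\frac12)$ we have $\int_0^Tt^{-2\theta}\|e^{tA}\|_2^2\,dt<\infty$. We set $\mathcal S=\mathcal S_\infty$ and $\|G\|_*=\|G\|_\infty$.

The coefficients are maps $B:[0,T]\times\mathbb D\to H$ and $a:[0,T]\times\mathbb D\to\mathcal S$, with $a\ge0$. They are measurable in $t$ (for the strong operator topology in the case of $a$). They are non-anticipative, that is, their values at $(t,x)$ depend only on $x|_{[0,t]}$. They are *Markovian* if these values depend only on $x(t)$. They are *of class $C^{k,\alpha}$* if
$$K:=\sup_t\big(\|B(t,\cdot)\|_{k,\alpha}+\|a(t,\cdot)\|_{k,\alpha}\big)<\infty.$$

Put $\sigma=a^{1/2}$. Given $s\in[0,T]$ and $x\in\mathbb D$, let $\bar x(t)=x(t)$ for $t\le s$ and $\bar x(t)=e^{(t-s)A}x(s)$ for $t\ge s$. With $W$ a cylindrical Wiener process in $H$, consider
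$$X(t)=\bar x(t)+\int_s^te^{(t-r)A}\big(B(r,X)\,dr+\sigma(r,X)\,dW(r)\big).\tag{6}$$
An integral whose upper limit is smaller than its lower limit is understood to be zero. Solutions are adapted, and continuous on $[s,T]$.

**Theorem 2.** *Assume (Tr) or (Cyl), and let the coefficients be of class $C^{1,1}$. Then (6) has a pathwise unique solution $X^{s,x}$. It is adapted to the filtration of $W$, and uniqueness in law holds.*

We first recall two estimates. Fix $p>1/\theta$. For progressively measurable $f,G$ put
$$I(t)=\int_s^te^{(t-r)A}\big(f\,dr+G\,dW\big),\qquad \nu(r)=\|f(r)\|_{L^p}+\big\|\,\|G(r)\|_*\big\|_{L^p}.$$
If $\nu$ is bounded, then $I$ has a continuous version, and
$$\|I(t)\|_{L^p}^2\le C\int_s^t(t-r)^{2\theta-1}\nu(r)^2dr,\tag{7}$$
$$\Big\|\sup_{s\le t\le s+\delta}|I(t)|\Big\|_{L^p}\le C\delta^{\theta-1/p}\Big(\int_s^{s+\delta}\nu^p\,dr\Big)^{1/p}.\tag{8}$$

Estimate (7) is Burkholder's inequality. In case (Cyl) it uses
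$$\|e^{tA}\|_2^2\le Ct^{2\theta-1},\tag{9}$$
which follows from $\|e^{tA}\|_2\le M\|e^{rA}\|_2$ for $r\le t$. Estimate (8) is given by the factorization method [6, Chapters 5 and 7] and Young's inequality. The factorization exponent is $\theta$ in case (Cyl), and any number in $(1/p,1/2)$ in case (Tr).

The next lemma is an Osgood argument adapted to (8).

**Lemma 3.** *Let $\nu$ be bounded and put $m(t)=\|\sup_{r\le t}|I(r)|\|_{L^p}$. Suppose that, for some $K_1$ and $\eta\ge0$,*
$$\nu(t)\le K_1\big(\ell^\theta(m(t)+\eta)+e^{-\ell}\big)\qquad\text{for all }t\text{ and all }\ell\ge1.$$
*Then $m(T)\le\omega(\eta)$, where $\omega$ does not depend on $f,G,s$ and satisfies $\omega(0)=\omega(0+)=0$.*

*Proof.* Choose $c>0$ with $CK_1c^\theta\le\frac12$, where $C$ is the constant in (8). For $\delta\le c/\ell$, restarting the convolution at $t$ gives
$$m(t+\delta)\le Mm(t)+\tfrac12\big(m(t+\delta)+\eta+e^{-\ell}\big).$$
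Thus $m+\eta+e^{-\ell}$ grows by a factor at most $2M$ on each such interval. With $\tau=c/(2\log(2M))$, which does not depend on $\ell$, we get
$$m\big((t+\tau)\wedge T\big)\le2M\big(e^{\ell/2}(m(t)+\eta)+e^{-\ell/2}\big).$$
The infimum of the right side over $\ell\geq1$ tends to zero with $m(t)+\eta$, and vanishes when $m(t)+\eta=0$. Start from $m(s)=0$ and iterate at most $\lceil T/\tau\rceil$ times. $\square$

*Proof of Theorem 2.* Apply Theorem 1 (i) or (iii), distinguishing $\|x-y\|\ge e^{-2\ell}$ from $\|x-y\|<e^{-2\ell}$. This gives
$$\|\sigma(t,x)-\sigma(t,y)\|_*\le C\big(\ell^\theta\|x-y\|+e^{-\ell}\big),\qquad\ell\ge1.\tag{10}$$
By non-anticipativity, the norm on the right may be taken over $[0,t]$.

Let $\pi=\{s=t_0<\dots<t_N=T\}$ be a partition, and let $\lfloor t\rfloor$ be the last node not exceeding $t$, with $\lfloor t\rfloor=s$ for $t<s$. The Euler scheme
$$X^\pi(t)=\bar x(t)+\int_s^{\lfloor t\rfloor}e^{(t-r)A}\big(B(r,X^\pi)\,dr+\sigma(r,X^\pi)\,dW(r)\big)\tag{11}$$
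is defined explicitly, one interval after another. Let $\widetilde X^\pi$ be the right side with upper limit $t$. Since the coefficients are bounded, summing the $p$-th powers of (8) over the intervals of $\pi$ yields
$$\big\|\,\|\widetilde X^\pi-X^\pi\|\,\big\|_{L^p}\le C|\pi|^{\theta-1/p}.$$

By (10), Lemma 3 applies to $\widetilde X^\pi-\widetilde X^{\pi'}$ with $\eta=C(|\pi|+|\pi'|)^{\theta-1/p}$. Hence the schemes converge in $L^p(\Omega;\mathbb D)$ as $|\pi|\to0$, uniformly in $x$. By (8) and (10), the limit solves (6).

If $X$ is any solution, Lemma 3 applies in the same way to $X-\widetilde X^\pi$. So every solution is the limit of (11), and all the assertions follow. $\square$

For $\Phi:\mathbb D\to\mathbb R$ bounded and Lipschitz, define
$$V(s,x)=\mathbb E\,\Phi(X^{s,x}).\tag{12}$$
Then
$$V(s,x)=\mathbb E\,V(t,X^{s,x}),\qquad s\le t\le T.\tag{13}$$
Indeed, the scheme has this property when $t$ is a node, and $\mathbb E\,\Phi(X^\pi)$ is continuous in $x$ and converges uniformly.

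*Remark 1.* The law does not depend on the choice of factor. If $\Sigma\Sigma^*=a$, write $\Sigma=\sigma O$ with $O$ a partial isometry. A solution with noise $\Sigma\,dW$ solves (6) for the cylindrical Wiener process $\int O\,dW+\int(I-OO^*)\,dW'$, where $W'$ is independent.

## 4 Regularity with respect to the initial condition

We call $\Phi$ Markovian if it depends only on $x(T)$. When all the data are Markovian, $V(s,x)$ depends only on $x(s)$, and we regard $V(s,\cdot)$ as a function on $H$.

**Theorem 3.** *Let $k\ge2$ and $\alpha\in(0,1]$. Let the coefficients be of class $C^{k,\alpha}$ and let $\Phi\in C_b^{k,\alpha}(\mathbb D;\mathbb R)$. Assume either (Tr), or (Cyl) with Markovian data and $\alpha=1$. Then*
$$\sup_{s\le T}\|V(s,\cdot)\|_{k,\alpha}\le C\|\Phi\|_{k,\alpha}.\tag{14}$$
*The constant depends only on $k,\alpha,T,M,K$ and, in case (Cyl), on $\theta$ and the integral in that assumption. In case (Cyl) we also have, for every $\tau>0$,*
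$$|D^2V(s,x)[e,e]|\le C_\tau\|\Phi\|_{k,1}\int_0^T|e^{rA}e|^2dr,\qquad s\le T-\tau,\quad x,e\in H.\tag{15}$$

Put $\gamma=k+\alpha$ and $\Delta_vg(z)=g(z+v)-g(z)$. We use three standard facts about functions on a Banach space. Their constants do not depend on the space.

**(a)** A bounded continuous real function $g$ belongs to $C_b^{k,\alpha}$ if and only if
$$\sup|g|+\sup_{z,\,v\neq0}\frac{|\Delta_v^{k+1}g(z)|}{\|v\|^\gamma}<\infty,$$
and this quantity is equivalent to $\|g\|_{k,\alpha}$. This is classical in finite dimensions. The general estimate follows by restriction to affine planes and polarization; see also [13, Chapter 1].

In particular, a pointwise limit of a bounded sequence in $C_b^{k,\alpha}$ belongs to that space, with a comparable bound. By Taylor's formula, the first and second derivatives converge in every fixed direction.

**(b)** If $g\in C_b^{j,\alpha}$, possibly vector valued, then $\Delta_{w_1}\cdots\Delta_{w_l}g$ is bounded by $\|g\|_{j,\alpha}\prod_i\|w_i\|$ for $l\le j$. For $l=j+1$ it is bounded by $\|g\|_{j,\alpha}\|w_1\|^\alpha\prod_{i\ge2}\|w_i\|$.

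**(c)** $\ \sup\|Dg\|+\sup\|D^2g\|\le C(\sup|g|)^{\alpha/(2+\alpha)}\|g\|_{2,\alpha}^{2/(2+\alpha)}$.

The rest of this section is the proof of Theorem 3. We normalize $\|\Phi\|_{k,\alpha}\le1$.

### 4.1 Reduction to a regularized scheme

Fix $s$ and $\pi$. Let $\Pi_n$ be orthogonal projections of rank at most $n$ that increase to the identity, and put
$$a_n=\Pi_na\Pi_n+n^{-2}\Pi_n.$$
The pair $(B,a_n)$ is of class $C^{k,\alpha}$ with constant at most $K+1$. The root $\sigma_n$ is of class $C^{k,\alpha}$ as well, with a constant that depends on $n$.

Let $x_n\to x$. In case (Tr), $\sigma_n(r,x_n)\to\sigma(r,x)$ in Hilbert–Schmidt norm, by the Powers–Størmer inequality $\|Q^{1/2}-Q'^{1/2}\|_2^2\le\|Q-Q'\|_1$ [20]. In case (Cyl) the roots converge strongly and are self-adjoint. Hence they converge in Hilbert–Schmidt norm after multiplication by $e^{tA}$, $t>0$.

By dominated convergence and induction on the nodes, the scheme (11) for $a_n$ converges in probability to the scheme for $a$. By (a), it suffices to prove the estimates for the former, uniformly in $n$ and $\pi$. From now on we write $a,\sigma$ for $a_n,\sigma_n$.

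We make the scheme Markovian by recording its whole future curve, a device also used for Volterra equations [23]. Define $J(r):H\to\mathbb D$ by
$$(J(r)e)(q)=e^{(q-r)A}e\ \mathbf 1_{\{r<\lfloor q\rfloor\}}.$$
For $t\in[s,T]$ and $z\in\mathbb D$, let $Z=Z^{t,z}$ solve
$$Z(\rho)=z+\int_t^\rho J(r)\big(B(r,Z(r))\,dr+\sigma(r,Z(r))\,dW(r)\big).\tag{16}$$

Each path $J(r)e$ vanishes before $t_1$ and follows the semigroup between consecutive nodes. Such paths form a closed subspace of $\mathbb D$ isomorphic to $H^N$, so the integral in (16) is a Hilbert space integral.

If $r\in[t_j,t_{j+1})$, then $J(r)e$ vanishes on $[0,t_{j+1})$. By non-anticipativity, $Z(r)$ can be replaced in the coefficients by $Z(t\vee t_j)$. Thus (16) is solved explicitly, and $Z^{s,\bar x}(T)=X^\pi$. Put
$$u(t,z)=\mathbb E\,\Phi(Z^{t,z}(T)),\qquad N(t)=\|u(t,\cdot)\|_{k,\alpha}.$$
Since $x\mapsto\bar x$ is linear with norm at most $M$, estimate (14) will follow from a uniform bound on $N(s)$.

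We first show that $N(\cdot)$ is bounded for fixed $n$ and $\pi$. For $t\le t'$ in $[t_j,t_{j+1}]$,
$$u(t,z)=\mathbb E\,u\big(t',z+\xi(z)\big),\qquad \xi(z)=\int_t^{t'}J(r)\big(B(r,z)\,dr+\sigma(r,z)\,dW(r)\big).\tag{17}$$
Let $\|v\|\le1$ and $0\le\lambda\le k+1$. In every $L^p$, the variable $\xi(z+\lambda v)$ is a polynomial of degree $k$ in $\lambda$, with $i$-th coefficient $O(\|v\|^i)$, plus a remainder $O(\|v\|^\gamma)$. If $u(t',\cdot)\in C_b^{k,\alpha}$, Taylor's formula at $z+\xi(z)$ gives an expansion of the same kind for $u(t,z+\lambda v)$. Fact (a) and backward induction on $j$ prove the claim.

Define
$$P(r,z)=J(r)^*Du(r,z),\qquad U(r,z)=\Pi_nJ(r)^*D^2u(r,z)J(r)\Pi_n.$$
A second order Taylor expansion in (17) has remainder $O((t'-t)^{1+\alpha/2})$. It shows that $u$ is Lipschitz in $t$, so $Du$ and $D^2u$ are uniformly continuous in $(t,z)$ by (c). Summing the expansion over fine partitions then gives
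$$u(t,z)-u(t',z)=\int_t^{t'}\Big(\langle B,P\rangle+\tfrac12\operatorname{Tr}(aU)\Big)(r,z)\,dr.$$

The integrand is bounded and uniformly continuous in $z$, uniformly in $r$. Hence the Itô formula in $H^N$ applies to $u$. Let
$$Y(\rho)=y+\int_t^\rho J(r)\big(f\,dr+G\,d\widehat W\big),$$
where $\widehat W$ is any cylindrical Wiener process, $f$ and $G$ are bounded and progressively measurable, and $G$ has range in $\Pi_nH$. We obtain
$$u(t,y)=\mathbb E\,\Phi(Y(T))+\mathbb E\int_t^T\Big(\langle B-f,P\rangle+\tfrac12\operatorname{Tr}\big((a-GG^*)U\big)\Big)dr,\tag{18}$$
where $B,a,P,U$ are evaluated at $(r,Y(r))$.

### 4.2 A formula for finite differences

Fix $t,z$ and $v_1,\dots,v_m\in\mathbb D$, with $2\le m\le k+1$. Let $Z^0=Z^{t,z}$. For $i\ge1$, let $Z^i$ solve (16) from $z+v_i$, with $\sigma$ replaced by a factor $\Sigma_i(r)$ of $a(r,Z^i(r))$ chosen as follows.

- In case (Tr), take $\Sigma_i=\sigma(r,Z^i)$ for all $i\ge0$, with the same noise $W$.
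- In case (Cyl), use the noise $(W,W')$, with $W'$ independent, and the factors (3) on $\Pi_nH$ with $Q_0=a(r,Z^0)$ and $Q_1=a(r,Z^i)$. Choose $\Gamma$ as a Borel function of $(Q_0,Q_1)$ that minimizes the operator norm of the difference of the factors. This is possible because the contractions of $\Pi_nH$ form a compact set.

These equations are again explicit. Put $Y^i=Z^i-Z^0$ and $G_i=\Sigma_i-\Sigma_0$. Theorem 1 (ii) and estimate (5) give, respectively,
$$\|G_i(r)\|_2\le C\|Y^i(r)\|\quad\text{in case (Tr)},\qquad \|G_i(r)\|_\infty\le C|Y^i(r)(r)|\quad\text{in case (Cyl)}.\tag{19}$$
Here and below, constants do not depend on $n$ or $\pi$.

For $I\subset\{1,\dots,m\}$ put
$$Z^I=Z^0+\sum_{i\in I}Y^i,\qquad \Delta_I=\prod_{i\in I}\Delta_{Y^i}.$$
Define
$$R_{\{i,j\}}=\Delta_{\{i,j\}}a(r,Z^0)-G_iG_j^*-G_jG_i^*,\qquad R_I=\Delta_Ia(r,Z^0)\quad\text{for }|I|\ge3.$$

**Proposition 1.** *We have*
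$$\begin{aligned}\Delta_{v_1}\cdots\Delta_{v_m}u(t,z)={}&\mathbb E\,\Delta_{Y^1(T)}\cdots\Delta_{Y^m(T)}\Phi(Z^0(T))\\&+\sum_{|I|\ge2}\mathbb E\int_t^T\big\langle\Delta_IB(r,Z^0),\Delta_{I^c}P(r,Z^I)\big\rangle\,dr\\&+\frac12\sum_{|I|\ge2}\mathbb E\int_t^T\operatorname{Tr}\big(R_I\,\Delta_{I^c}U(r,Z^I)\big)\,dr.\end{aligned}\tag{20}$$

*Proof.* For $\varepsilon\in\{0,1\}^m$, apply (18) to $Z^\varepsilon=Z^0+\sum_i\varepsilon_iY^i$. The two defects that appear there are
$$\beta(\varepsilon)=B(r,Z^\varepsilon)-B(r,Z^0)-\sum_i\varepsilon_i\big(B(r,Z^i)-B(r,Z^0)\big),$$
$$R(\varepsilon)=a(r,Z^\varepsilon)-\Big(\Sigma_0+\sum_i\varepsilon_iG_i\Big)\Big(\Sigma_0+\sum_i\varepsilon_iG_i\Big)^*.$$
Let $\delta_I$ be the mixed difference in the variables $\varepsilon_i$, $i\in I$. Take the full mixed difference of the $2^m$ identities, using the Leibniz rule
$$\delta_{\{1,\dots,m\}}(gg')(0)=\sum_I\delta_Ig(0)\,\delta_{I^c}g'(\mathbf 1_I).$$
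Both defects vanish when at most one $\varepsilon_i$ is nonzero, so the terms with $|I|\le1$ disappear. The terms subtracted from $B(r,Z^\varepsilon)$ and $a(r,Z^\varepsilon)$ are polynomials in $\varepsilon$ of degrees one and two. Therefore $\delta_I\beta(0)=\Delta_IB(r,Z^0)$ and $\delta_IR(0)=R_I$ for $|I|\ge2$. $\square$

At most $m-2$ differences fall on $U$, which contains two derivatives of $u$. Formula (20) therefore involves no loss of derivatives.

### 4.3 Trace class covariances

Take $m=k+1$ and $v_i=v$ for all $i$. The processes $Y^i$ then coincide, and we put $h(r)=\|Y^1(r)\|$. By (8) with $p=\gamma>2$, (19) and Gronwall's lemma,
$$\mathbb E\,h(r)^\gamma\le C\|v\|^\gamma.$$

The maps $P(r,\cdot)$ and $U(r,\cdot)$ have norm at most $CN(r)$ in $C_b^{k-2,\alpha}$, where $U$ is measured in operator norm. We claim that each integrand in (20) is bounded by $CN(r)h^\gamma$. By (b) and (19), there are three cases.

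- If $|I|=2$, then $|\Delta_IB|+\|R_I\|_1\le Ch^2$, and the other factor is at most $CN(r)h^{\gamma-2}$.
- If $3\le|I|\le k$, the product is at most $CN(r)h^{k+1}$. It is also at most $CN(r)$, being a product of differences of bounded functions. Hence it is at most $CN(r)h^\gamma$.
- If $|I|=k+1$, the two factors are at most $Ch^\gamma$ and $CN(r)$.

The term containing $\Phi$ is at most $\mathbb E\,h(T)^\gamma$. Since $|u|\le1$, fact (a) yields
$$N(t)\le C+C\int_t^TN(r)\,dr.$$
The function $N$ is bounded and lower semicontinuous. Gronwall's lemma gives $N\le C$, which proves (14) in case (Tr).

### 4.4 Cylindrical covariances

Now $R_I$ is controlled only in operator norm, so we have to estimate $U$ in trace norm. Put
$$|z|_r=\sup_{q\ge r}|z(q)|=\|z\mathbf 1_{[r,T]}\|.$$
Since the data are Markovian, $B,a,u,P,U$ at time $r$ depend only on $z\mathbf 1_{[r,T]}$. Fact (b) therefore holds for them with $|\cdot|_r$ in place of $\|\cdot\|$, and likewise for $\Phi$ with $|\cdot|_T$.

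Fix $p>\max(k+1,1/\theta)$ and put $\mu_i(\rho)=\|\,|Y^i(\rho)|_\rho\|_{L^p}$. For $q\ge\rho$,
$$Y^i(\rho)(q)=v_i(q)+e^{(q-\rho)A}\int_t^{\rho\wedge\lfloor q\rfloor}e^{(\rho-r)A}\Big(\big(B(r,Z^i)-B(r,Z^0)\big)dr+G_i\,d\widehat W\Big).$$
The upper limit takes only the two values $\rho$ and $\lfloor\rho\rfloor$. By (7) and (19),
$$\mu_i(\rho)^2\le C|v_i|_\rho^2+C\int_t^\rho(\rho-r)^{2\theta-1}\mu_i(r)^2dr.$$

We use the singular Gronwall lemma [15, Lemma 7.1.1]. On a bounded interval, for nonnegative integrable $\varphi,g$ and $w(r)=r^{2\theta-1}$, it says that $\varphi\le g+Cw*\varphi$ implies $\varphi\le g+C'w*g$. It gives first $\mu_i(\rho)\le C|v_i|_t$. If
$$|v_i|_r\le M|e^{(r-t)A}e|\qquad\text{for all }r\ge t,\tag{21}$$
it gives the better bound $\mu_i(\rho)^2\le C\kappa_{\rho-t}(e)$, where
$$\kappa_\tau(e)=|e^{\tau A}e|^2+\int_0^\tau(\tau-r)^{2\theta-1}|e^{rA}e|^2dr.$$
By (9), every orthonormal system $(e_l)$ satisfies
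$$\sum_l\kappa_\tau(e_l)\le C\tau^{2\theta-1}.\tag{22}$$

Let $L(r)$ be the sum of $N(r)$ and of the least constant $c$ such that
$$\|\Delta_{w_1}\cdots\Delta_{w_l}U(r,z)\|_1\le c\prod_i|w_i|_r\qquad\text{for all }z,\ w_i\text{ and }0\le l\le k-1.$$
The function $L$ is bounded for fixed $n,\pi$, because $U$ acts on $\Pi_nH$. It is measurable, being lower semicontinuous between nodes. From (20), (19) and Hölder's inequality,
$$|\Delta_{v_1}\cdots\Delta_{v_m}u(t,z)|\le C\prod_i\mu_i(T)+C\int_t^TL(r)\prod_i\mu_i(r)\,dr.\tag{23}$$
Taking $m=k+1$ and using (a), we find
$$N(t)\le C+C\int_t^TL(r)\,dr.\tag{24}$$

Next take $v_1=v_2=\lambda J(t)e$ with $e\in\Pi_nH$. These satisfy (21) for the vector $\lambda e$. Divide (23) by $\lambda^2$ and let $\lambda\to0$:
$$\big|\langle\Delta_{v_3}\cdots\Delta_{v_m}U(t,z)e,e\rangle\big|\le C\Big(\kappa_{T-t}(e)+\int_t^TL(r)\kappa_{r-t}(e)\,dr\Big)\prod_{i\ge3}|v_i|_t.$$
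Sum over an eigenbasis of the symmetric matrix on the left. By (22) and (24),
$$L(t)\le C(T-t)^{2\theta-1}+C\int_t^T(r-t)^{2\theta-1}L(r)\,dr.$$
The singular Gronwall lemma gives $L(t)\le C(T-t)^{2\theta-1}$. This is integrable, so (24) proves (14).

Finally, use (23) with $t=s$, $m=2$ and $v_1=v_2=\lambda\bar e$, where $\bar e(q)=e^{(q-s)A}e$ for $q\ge s$. Condition (21) holds again. Letting $\lambda\to0$ and removing the approximations, we obtain
$$|D^2V(s,x)[e,e]|\le C\kappa_{T-s}(e)+C\int_0^{T-s}(T-s-r)^{2\theta-1}\kappa_r(e)\,dr\le C\kappa_{T-s}(e).$$
Suppose that $T-s\ge\tau$. The kernel in $\kappa_{T-s}$ is bounded for $r\le\tau/2$. For $r\ge\tau/2$ we have $|e^{rA}e|^2\le2M^2\tau^{-1}\int_0^T|e^{qA}e|^2dq$. This gives (15) and completes the proof of Theorem 3. $\square$

## 5 Application to Kolmogorov equations

### 5.1 Equations in Hilbert spaces

In this subsection the data are Markovian, and $B$ and $a$ are continuous on $[0,T]\times H$. Put
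$$\mathcal LF=\langle B,DF\rangle+\tfrac12\operatorname{Tr}(aD^2F).$$

Let $\mathcal K$ be the class of continuous functions $F$ on $[0,T]\times H$ with $\sup_t\|F(t,\cdot)\|_{2,\alpha}<\infty$. In case (Cyl) we also require that, for each $t_*<T$, there is a trace class operator $\Lambda\ge0$ with $-\Lambda\le D^2F\le\Lambda$ on $[0,t_*]\times H$.

**Definition 1.** A *classical solution* to (2) is a function $F\in\mathcal K$ with $F(T,\cdot)=\Phi$ such that, for every $x\in D(A)$, the function $F(\cdot,x)$ is of class $C^1$ on $[0,T)$ and satisfies the equation there.

**Theorem 4.** *Under these assumptions and those of Theorem 3, the function (12) is the unique classical solution to (2). Moreover, for every $x\in H$ and $t\le t'<T$,*
$$V(t,x)-V\big(t',e^{(t'-t)A}x\big)=\int_t^{t'}\mathcal LV\big(r,e^{(r-t)A}x\big)\,dr.\tag{25}$$

*Proof.* Let $F\in\mathcal K$. By Taylor's formula, $DF$ and $D^2F$ are weakly continuous in $(t,x)$. In case (Cyl), domination by $\Lambda$ makes $D^2F$ continuous in trace norm for $t<T$. In both cases $\mathcal LF$ is continuous and bounded on $[0,t_*]\times H$, for each $t_*<T$.

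Write $X=X^{t,x}$ and $S_r=e^{(t+h-r)A}$. On $[t,t+h]$, the process $Y(r)=S_rX(r)$ is an Itô process with differential $S_r(B\,dr+\sigma\,dW)$. Apply the Itô formula to $F(t+h,Y(r))$:
$$\mathbb E F(t+h,X(t+h))-F(t+h,e^{hA}x)=\mathbb E\int_t^{t+h}\Big(\langle S_rB,DF\rangle+\tfrac12\operatorname{Tr}(S_raS_r^*D^2F)\Big)dr.$$
Here $B,a$ are evaluated at $(r,X(r))$, and the derivatives of $F$ at $(t+h,Y(r))$. Both $S_r$ and $S_r^*$ tend strongly to the identity as $h\downarrow0$. Dominated convergence therefore gives
$$\frac1h\Big(\mathbb E F(t+h,X^{t,x}(t+h))-F(t+h,e^{hA}x)\Big)\longrightarrow\mathcal LF(t,x)\tag{26}$$
for $t<T$, and the quotients are bounded uniformly in $x$.

*Existence.* By (13), (14) and (7),
$$|V(t,x)-V(t+h,x)|\le Ch^\theta+C|e^{hA}x-x|.$$
So $V$ is continuous, and $V\in\mathcal K$ by Theorem 3. In case (Cyl), the operator $\Lambda$ is a multiple of $\int_0^Te^{rA^*}e^{rA}dr$.

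By (13) and (26), the continuous function $r\mapsto V(r,e^{(r-t)A}x)$ has the continuous right derivative $-\mathcal LV(r,e^{(r-t)A}x)$. This proves (25). For $x\in D(A)$ and any $F\in\mathcal K$ we have
$$F(t+h,e^{hA}x)-F(t+h,x)=h\langle Ax,DF(t,x)\rangle+o(h).\tag{27}$$
Hence $V(\cdot,x)$ has the continuous right derivative $-\langle Ax,DV\rangle-\mathcal LV$. It is therefore of class $C^1$ and satisfies (2).

*Uniqueness.* Let $F$ be a classical solution. By (27) and the invariance of $D(A)$ under the semigroup, $F$ satisfies (25) for $x\in D(A)$. By continuity it does so for every $x\in H$. Together with (26), this gives
$$h^{-1}\big(\mathbb E F(t+h,X^{t,x}(t+h))-F(t,x)\big)\to0,$$
pointwise and boundedly in $x$. By the Markov property (13), the continuous function $t\mapsto\mathbb E F(t,X^{s,x}(t))$ has right derivative zero on $[s,T)$. Thus $F(s,x)=V(s,x)$. $\square$

*Remark 2.* Identity (25) is the cancellation considered in [10]: the sum $\partial_tV+\langle Ax,DV\rangle$ extends continuously from $D(A)$ to $H$. In case (Tr), the theorem applies to every group generator.

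### 5.2 Path-dependent equations

Let $A=0$ and assume (Tr). For $H=\mathbb R^d$, equation (6) is then a general path-dependent SDE. Write $\mathbf 1_r=\mathbf 1_{[r,T]}$. For $g\in C_b^{2,\alpha}(\mathbb D;\mathbb R)$ put
$$\mathcal L_rg(x)=Dg(x)\big[B(r,x)\mathbf 1_r\big]+\tfrac12\operatorname{Tr}\big(a(r,x)\nabla_r^2g(x)\big),$$
where $\langle\nabla_r^2g(x)e,e'\rangle=D^2g(x)[e\mathbf 1_r,e'\mathbf 1_r]$. These are the vertical derivatives of Dupire [8].

The path-dependent Kolmogorov equation, integrated in time, is
$$F(t,x)-F(t',x)=\int_t^{t'}\mathcal L_r[F(r,\cdot)](x)\,dr,\qquad F(T,\cdot)=\Phi,\tag{28}$$
for all $t\le t'$ and all $x\in\mathbb D$ that are constant on $[t,T]$. The time derivative along such paths corresponds to $\partial_t+\langle Ax,D\rangle$ in the shifted coordinates of [10, 11], where $A$ is the generator of translations.

**Theorem 5.** *Let $A=0$, and let the data satisfy the assumptions of Theorem 3 in case (Tr). Then (12) solves (28). It is the only non-anticipative solution with $\sup_t\|F(t,\cdot)\|_{2,\alpha}<\infty$.*

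*Proof.* We begin with a property of bounded symmetric bilinear forms $\beta$ on $\mathbb D$. Let $w$ be a real Brownian motion and let $e\in H$. For any partition $(r_j)$ and any points $\tau_j\in[r_j,r_{j+1}]$, the path
$$\sum_j\big(w(r_{j+1})-w(r_j)\big)\,e\mathbf 1_{\tau_j}$$
tends to $we$ in mean square for the supremum norm as the mesh tends to zero. Apply $\beta$ and take expectations. All Riemann sums of $r\mapsto\beta[e\mathbf 1_r,e\mathbf 1_r]$ converge to the same limit, so this function is Riemann integrable, hence continuous almost everywhere.

By polarization and separability, the forms $(e,e')\mapsto\beta[e\mathbf 1_r,e'\mathbf 1_r]$ are weakly continuous in $r$ at almost every $r$. The same is true of $e\mapsto\ell[e\mathbf 1_r]$ for $\ell\in\mathbb D^*$, because $r\mapsto\ell[e\mathbf 1_r]$ has bounded variation.

Let $x$ be constant on $[t,T]$, and write $x+Y$ for the path $X^{t,x}$ stopped at $t+h$. Put
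$$b^0=\int_t^{\cdot\wedge(t+h)}B(r,x)\,dr,\qquad M^0=\int_t^{\cdot\wedge(t+h)}\sigma(r,x)\,dW(r).$$
Since $B$ and $\sigma$ are bounded and Lipschitz, we have $Y=O(h^{1/2})$ in every $L^p$, $\mathbb EY=b^0+O(h^{3/2})$, and $Y-M^0=O(h)$ in $L^2$. For $g\in C_b^{2,\alpha}$, Taylor's formula gives
$$\mathbb E\,g(x+Y)-g(x)=Dg(x)[b^0]+\tfrac12\mathbb E\,D^2g(x)[M^0,M^0]+O(h^{1+\alpha/2}).$$
Approximate $b^0$ and $M^0$ by their step interpolations. Independence of increments, the almost everywhere continuity proved above and dominated convergence yield
$$\mathbb E\,g(x+Y)-g(x)=\int_t^{t+h}\mathcal L_rg(x)\,dr+O(h^{1+\alpha/2}).\tag{29}$$
The error is uniform in $t,x$ and on bounded subsets of $C_b^{2,\alpha}$.

Now let $F$ be non-anticipative and bounded in $C_b^{2,\alpha}$. Suppose that
$$|F(r,y)-F(r',y)|\le C(r'-r)\quad\text{whenever }r\le r'\text{ and }y\text{ is constant on }[r,T].\tag{30}$$
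For $r\in[t,t+h]$, apply (c) on the subspace of paths that are constant on $[r,T]$, which contains $x$ and every $e\mathbf 1_r$. We get
$$\mathcal L_r[F(t+h,\cdot)](x)-\mathcal L_r[F(r,\cdot)](x)=O(h^{\alpha/(2+\alpha)}).$$
In particular, the integrand in (28) is a uniform limit of measurable functions of $r$. From (29) we obtain, uniformly in $t$ and $x$,
$$\mathbb E F(t+h,X^{t,x})-F(t+h,x)=\int_t^{t+h}\mathcal L_r[F(r,\cdot)](x)\,dr+o(h).\tag{31}$$

The function $V$ satisfies (30), by (13) and (29). For $F=V$, the left side of (31) is $V(t,x)-V(t+h,x)$. Summing over partitions gives (28).

Any solution $F$ in the stated class also satisfies (30). By (28) and (31), $\mathbb E F(t+h,X^{t,x})=F(t,x)+o(h)$ uniformly. By non-anticipativity, this holds for every $x\in\mathbb D$. Summing with the help of the Markov property gives $F=V$. $\square$

## 6 Examples on the sharpness of the assumptions

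The first example shows that the finite-dimensional statements cannot be carried over unchanged.

**Theorem 6.** *Let $H=\mathbb R\times\ell^2$, $A=0$, $B=0$ and $T=1$.*

*(i) There is a nonnegative $a\in C_b^{1,1}(H;\mathcal S_1)$ such that every factor $\Sigma$ of $a$, on any noise space, satisfies*
$$\|\Sigma(s,0)-\Sigma(0,0)\|_2\ge c\,s\sqrt{\log(1/s)},\qquad0<s\le\tfrac12.$$

*(ii) There are a nonnegative $a:H\to\mathcal S_1$ and a function $\Phi:H\to\mathbb R$, bounded and uniformly continuous together with their first two derivatives, with the following properties. No factor of $a$ is Lipschitz in Hilbert–Schmidt norm. The function $V(0,\cdot)$ is neither twice differentiable nor of class $C^{1,1}$.*

*Proof.* Choose a smooth $\psi\ge0$ with $\psi(s)=2+s$ for $|s|\le1$ and $\psi(s)=0$ for $|s|\ge2$. Let $c_j\in(0,1]$. At $(s,y)\in\mathbb R\times\ell^2$ define
$$a(s,y)=0\oplus\operatorname{diag}\big(a_j(s)\big)_{j\ge1},\qquad a_j(s)=c_j4^{-j}\psi(2^js).$$
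The derivative $a_j''(s)=c_j\psi''(2^js)$ vanishes unless $1<2^j|s|<2$, which happens for at most one $j$. Hence $a\in C_b^{1,1}(H;\mathcal S_1)$. If $c_j\to0$, the series of second derivatives converges uniformly in trace norm, so $D^2a$ exists and is uniformly continuous.

Let $(e_j)$ be the standard basis of $\ell^2$. Every factor satisfies $|\Sigma^*e_j|=\sqrt{a_j}$. Since $\sqrt{2+\lambda}-\sqrt2\ge\lambda/\sqrt{12}$ for $\lambda\in[0,1]$, we have for $s>0$
$$\|\Sigma(s,0)-\Sigma(0,0)\|_2^2\ge\sum_j\Big(\sqrt{a_j(s)}-\sqrt{a_j(0)}\Big)^2\ge\frac{s^2}{12}\sum_{j:\,2^js\le1}c_j.$$
Taking $c_j=1$ proves (i). Taking $c_j=j^{-1/2}$ proves the first assertion of (ii).

With the latter choice, set
$$\Phi(s,y)=\sum_jc_j^2\,4^{-j}\cos\big(2^jc_j^{-1/2}y_j\big).$$
Its Hessian is diagonal, with entries bounded by $c_j$. The series therefore converges in $C_b^2$, and $D^2\Phi$ is uniformly continuous.

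The coordinate $s$ stays constant along the solution. Starting from $(s,0)$, the coordinate $y_j$ at time one is a centred Gaussian variable of variance $a_j(s)$. Thus
$$v(s):=V(0,(s,0))=\sum_j\frac{4^{-j}}{j}\,g(2^js),\qquad g=e^{-\psi/2}.$$
We have $g''\ge c>0$ on $[-1,1]$, and $g''=0$ outside $[-2,2]$. The function $v$ is of class $C^1$ and is smooth away from zero, where
$$v''(s)\ge c\sum_{j:\,2^j|s|\le1}\frac1j-C.$$
The right side tends to infinity as $s\to0$. Hence $(v'(s)-v'(0))/s\to\infty$, which proves the last assertion. $\square$

*Remark 3.* In Theorem 2, the class $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$. This is classical [24]. In $\mathbb R^3$, let $a$ be a bounded scalar covariance equal to $|x|^{1+\alpha}I$ near the origin, positive and smooth elsewhere, and constant outside a ball. For a Brownian motion $w$ started at zero, $\int_0^t|w(r)|^{-1-\alpha}dr$ is finite. A time change of $w$ then solves the equation from zero, and so does the zero process. Uniqueness in law fails.

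*Remark 4.* In operator norm, no amount of smoothness makes the symmetric root Lipschitz. By Kato [16], there are self-adjoint contractions $S_j,S_j'$ such that $\||S_j|-|S_j'|\|_\infty/\delta_j\to\infty$, where $\delta_j=\|S_j-S_j'\|_\infty$. Let $\chi\ge0$ be a smooth cutoff equal to one on $[0,2]$. The covariance
$$a(s)=\chi(s)\bigoplus_j\big(S_j+s\,\delta_j^{-1}(S_j'-S_j)\big)^2$$
has bounded derivatives of all orders, while $\|a(\delta_j)^{1/2}-a(0)^{1/2}\|_\infty/\delta_j\to\infty$. This is why section 4.4 uses the coupling (5) rather than the symmetric root.
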